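# The central limit problem for functionals of integrated processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $x_t$ be a unit root process with linear-process increments, and let $f_n$ be arbitrary Borel functions. We give necessary and sufficient conditions for the partial sums of $f_n(x_t)$, $t\le n$, to be bounded in probability, and for them to converge in law jointly with the rescaled process. Every limit is given by a Lévy–Khintchine formula in Brownian local time. As applications we obtain functional limit theorems for non-integrable negative powers, a closed form for the limit law of $n^{-1/2}\sum 1/x_t$, and the exact class of functions that obey the zero-energy central limit theorem.

## 1. Introduction and results

We use exactly the assumptions of Pötscher (2013). Let
$$x_t=x_{t-1}+\sum_{j\ge0}\phi_j\varepsilon_{t-j},\qquad \sum_j|\phi_j|<\infty,\qquad \sigma=\sum_j\phi_j\neq0 .$$
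The $\varepsilon_j$ are i.i.d. with mean 0, variance 1 and a density. Their characteristic function $\psi$ satisfies $\int|\psi|^{p_0}<\infty$ for some $p_0\ge1$. The variable $x_0$ is independent of the increments. Without loss of generality $\sigma=1$, $\phi_0\ne0$, and $x_0$ is independent of $(\varepsilon_j)$.

### 1.1 Previous results

The sums $\sum_{t\le n}f_n(x_t)$ underlie nonlinear regression with integrated regressors. They have been studied one class of functions at a time.

* Locally integrable functions of $x_t/\sqrt n$ give Brownian integrals (Park and Phillips 1999; Pötscher 2004).
* Integrable functions and kernels give local time (Borodin and Ibragimov 1995; Jeganathan 2004; Wang and Phillips 2009).
* Functions with zero integral, called zero-energy functions, give mixed normal limits under further conditions (Dobrushin 1955; Borodin and Ibragimov 1995; Wang and Phillips 2011).
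* For poles, Pötscher (2013) showed that $\sum|x_t|^{-\alpha}$ has order $n^{\alpha/2}$ if $\alpha>1$, and is $O_P(\sqrt n\log n)$ if $\alpha=1$. Michel and de Jong (2020) found the limit for $\alpha=1$ for random walks. Sakarya and de Jong (2022) proved convergence in distribution for $\alpha>1$ under regularity conditions.
* General arrays are treated by Skorokhod and Slobodenyuk (1970) for random walks. Kartashov and Kulik (2007) treat nonnegative, uniformly small functionals of Markov chains.

Some of this literature allows long memory, heavy tails or stationary covariates (see also Wang 2026). We do not treat these. Within the model above we solve the problem for all $f_n$. To my knowledge, no necessary and sufficient condition for arbitrary $f_n$ was known, and neither was the limit of $\sum1/x_t$, even for the Gaussian random walk.

### 1.2 Main results

Let $f_n:\mathbb R\to\mathbb R$ be Borel. For $0\le r\le1$ put
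$$W_n(r)=x_{[nr]}/\sqrt n,\qquad S_n[h](r)=\sum_{1\le t\le nr}h(x_t),\qquad A_n=S_n[f_n].$$
Convergence of processes is in the Skorokhod $J_1$ topology. Let
$$\tau(z)=\max(-1,\min(z,1)),\qquad h_n=\tau\circ f_n,\qquad I_{n,K}=[-K\sqrt n,K\sqrt n].$$
We write $|\cdot|$ for Lebesgue measure. The *energy* on an interval $I$ of a function $h$ with primitive $H$ is
$$\mathcal E(h,I)=|I|\,\min_{c\in\mathbb R}\int_I\big(h^2+(H-c)^2\big)\,dx .$$
It increases with $I$, and its square root is a seminorm in $h$.

**Theorem 1 (order of magnitude).** *The following are equivalent.*

1. $\max_{k\le n}\big|\sum_{t\le k}f_n(x_t)\big|=O_P(1)$.
2. *$(A_n)$ is tight in $D[0,1]$.*
3. *For every $K>0$,*
$$\lim_{a\to\infty}\limsup_n\sqrt n\,\big|\{x\in I_{n,K}:|f_n(x)|>a\}\big|=0,\tag{T1}$$
$$\sup_n\mathcal E(h_n,I_{n,K})<\infty.\tag{T2}$$

We call these two conditions (T). They involve neither the innovation law nor the coefficients. Applied to $f_n/c_n$, they decide for every sequence $c_n>0$ whether the maximal partial sum is $O_P(c_n)$.

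To describe the limits, let $\hat h(\xi)=\int e^{-i\xi x}h(x)\,dx$ and, for $\xi\ne0$,
$$\varphi_m(\xi)=Ee^{i\xi(x_m-x_0)},\qquad \Theta(\xi)=\sum_{m\ge1}\varphi_m(\xi),\qquad G(\xi)=1+2\operatorname{Re}\Theta(\xi).$$
Thus $G(\xi)$ is the long-run variance of $e^{i\xi x_t}$. For $R\ge1$ set
$$Q_{n,R}(h,k)=\frac{\sqrt n}{2\pi}\int_{|\xi|>R/\sqrt n}\hat h\,\overline{\hat k}\,G\,d\xi .$$
For $\chi\in C_c^\infty(\mathbb R)$ write $\chi_n(x)=\chi(x/\sqrt n)$.

We say that $(f_n)$ *has characteristics* $(b,\gamma,\nu)$ if (T) holds and, for all real $\chi\in C_c^\infty$ and all bounded continuous $g$ vanishing near 0,
$$\sqrt n\int\chi_nh_n\,dx\to\langle b,\chi\rangle,\tag{C1}$$
$$\lim_{R\to\infty}\lim_{n\to\infty}Q_{n,R}(\chi_nh_n,\chi_nh_n)=\int\chi^2d\gamma,\tag{C2}$$
$$\sqrt n\int\chi_n\,g(f_n)\,dx\to\int\chi(y)g(z)\,\nu(dy,dz).\tag{C3}$$
Here $b\in H^{-1}_{\rm loc}$, meaning that $b$ is the distributional derivative of an $L^2_{\rm loc}$ function. The measures $\gamma$ and $\nu$ are Radon on $\mathbb R$ and $\mathbb R\times(\mathbb R\setminus\{0\})$, respectively.

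Let $W$ be Brownian motion with occupation density $L_r(y)$. Following Bouleau and Yor (1981), for $b=F''\in H^{-1}_{\rm loc}$ define
$$\langle b,L_r\rangle=2\Big(F(W_r)-F(W_0)-\int_0^rF'(W_s)\,dW_s\Big).$$
If $b$ is a measure, this is $\int L_r\,db$ by the Itô–Tanaka formula. If primitives of $b^j$ converge in $L^2_{\rm loc}$ to a primitive of $b$, then $\langle b^j,L\rangle\to\langle b,L\rangle$ uniformly in probability.

**Theorem 2 (limit laws).** *The pair $(W_n,A_n)$ converges in law if and only if $(f_n)$ has characteristics. In the limit $(W,A)$, conditionally on the Brownian motion $W$, the process $A$ has independent increments, and*
$$E[e^{iuA_r}\mid W]=\exp\big(iu\langle b,L_r\rangle+\Psi_r(u)\big),\tag{1}$$
$$\Psi_r(u)=-\frac{u^2}2\int L_r\,d\gamma+\int L_r(y)\Big(e^{iuz}-1-iu\tau(z)+\frac{u^2}2\tau(z)^2\Big)\nu(dy,dz).$$
*Under (T), every subsequence has a further subsequence with characteristics. Hence every subsequential limit has the form (1).*

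The following convergences hold jointly with $W_n\Rightarrow W$. The processes $Z$, $Z_\alpha$, $\mathcal C$ and $W'$ are independent of $W$.

**Corollary 3 (poles).**

(a) *If $\int\min(|f|,1)<\infty$, then $\sum_{t\le nr}f(\sqrt n\,x_t)\Rightarrow Z(L_r(0))$, where $Z$ is the Lévy process with exponent $\int(e^{iuf(x)}-1)\,dx$. In particular, for $\alpha>1$,*
$$n^{-\alpha/2}\sum_{t\le nr}|x_t|^{-\alpha}\Rightarrow Z_\alpha(L_r(0)),\qquad Ee^{-\lambda Z_\alpha(1)}=e^{-2\Gamma(1-1/\alpha)\lambda^{1/\alpha}}.$$

(b) $(\sqrt n\log n)^{-1}\sum_{t\le nr}|x_t|^{-1}\Rightarrow2L_r(0)$.

(c) *With $\mathcal C$ a standard Cauchy process,*
$$\frac1{\sqrt n}\sum_{t\le nr}\frac1{x_t}\Rightarrow\mathcal R_r={\rm p.v.}\!\int_0^r\frac{ds}{W_s}+\pi\,\mathcal C(L_r(0)),\qquad Ee^{iu\mathcal R_1}=\sum_{k\ge0}\frac{(-\pi|u|/\sqrt2)^k}{k!\,\Gamma(1+k/2)} .$$

Parts (a) and (b) give functional versions of the limits of Sakarya–de Jong and Michel–de Jong under Pötscher's assumptions alone.

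**Corollary 4 (zero energy).** *For a Borel function $f$, we have $\max_{k\le n}|\sum_{t\le k}f(x_t)|=O_P(n^{1/4})$ if and only if $f\in L^2$ and $f$ has a primitive in $L^2$. In that case, with $W'$ a Brownian motion,*
$$n^{-1/4}\sum_{t\le nr}f(x_t)\Rightarrow\Big(\frac1{2\pi}\int|\hat f|^2G\Big)^{1/2}W'(L_r(0)).$$

**Method.** The main tool is a conditional $L^2$ bound by the energy (Section 3). It plays the role of the $H^{-1}$ bound of Kipnis and Varadhan (1986), but needs no Markov property. Limits are then identified from two conditional moments and the compensator of the jumps. Necessity uses a doubling argument of the kind used in blow-up analysis (Poláčik, Quittner and Souplet 2007).

## 2. Preliminaries

Constants $c,C>0$ may change from line to line. All statements also apply along subsequences of $n$.

### 2.1 A more general past

Let $\mathcal F_t=\sigma(x_0,\varepsilon_j:j\le t)$. The necessity proof applies the limit theorem conditionally on rare events. In Sections 2–5 we therefore let the law of the past depend on $n$. We require that $(\varepsilon_j)_{j\ge1}$ be i.i.d. as before and independent of $\mathcal F_0$, and that
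$$x_0/\sqrt n\ \text{ is tight},\qquad E\sup_k\Big(\sum_{j=0}^ka_j\varepsilon_{-j}\Big)^2\le C\sum_j a_j^2\quad\text{for all }(a_j).\tag{P}$$
By Doob's inequality the original model satisfies (P), and (P) survives a shift of the time origin to any $s\le n$. The functions $\varphi_m$, $\Theta$ and $G$ always refer to the original model.

Put $\Phi_k=\phi_0+\dots+\phi_k$, so that $\Phi_k\to1$. Then $x_t=y_t+\zeta_t$, where
$$y_t=x_0+\sum_{k\ge0}(\Phi_{k+t}-\Phi_k)\varepsilon_{-k},\qquad\zeta_t=\sum_{j=1}^t\Phi_{t-j}\varepsilon_j .$$
Bounding one factor by its supremum gives
$$\sum_{k\ge l}(\Phi_{k+m}-\Phi_k)^2\le m\Big(\sum_{j>l}|\phi_j|\Big)^2.\tag{2}$$
In particular $\max_{t\le n}E|y_t-x_0|=o(\sqrt n)$. Also
$$\max_{t\le n}\Big|x_t-x_0-\sum_{i=1}^t\varepsilon_i\Big|=o_P(\sqrt n).\tag{3}$$
Indeed, the difference equals $\sum_j\phi_j\big(\sum_{i=1-j}^{t-j}\varepsilon_i-\sum_{i=1}^t\varepsilon_i\big)$. The maximum of the bracket has $L^2$ norm $O(\sqrt n)$ uniformly in $j$, and $o(\sqrt n)$ for each $j$. So $W_n-W_n(0)$ converges to Brownian motion.

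### 2.2 Characteristic functions

Let $\rho(\xi)=\min(\xi^2,1)$. Our assumptions give $|\psi|\le e^{-c\rho}$, and hence $\int|\psi|^k\le Ck^{-1/2}$ for $k\ge p_0$. By Hölder's inequality, for $k\ge4p_0$, $|a_j|\ge1/2$ and arbitrary real $d_j$,
$$\int\prod_{j=1}^k|\psi(a_j\xi+d_j)|^{1/4}\,d\xi\le Ck^{-1/2}.\tag{4}$$
Fix $j_0$ with $\Phi_k\in[\frac12,\frac32]$ for $k\ge j_0$, and let $s_0=j_0+\lceil4p_0\rceil$. The characteristic function $\Pi_m(\xi)=\prod_{k<m}\psi(\Phi_k\xi)$ of $\zeta_m$ satisfies
$$|\varphi_m(\xi)|\le|\Pi_m(\xi)|\le C|\psi(\phi_0\xi)|\,e^{-cm\rho(\xi)}\qquad(m\ge1).\tag{5}$$
By (4), (5) and the central limit theorem, $\Pi_t(u/\sqrt t)\to e^{-u^2/2}$ in $L^1(du)$. This gives the *local limit theorem*: the densities of $\zeta_t/\sqrt t$, $t\ge s_0$, are uniformly bounded and converge uniformly to the normal density.

**Lemma 5.** *We have $c\le\rho G\le C$, and $G(\xi)\to1$ as $|\xi|\to\infty$. Moreover, for every $\theta$,*
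$$\lim_{R\to\infty}\limsup_n\sup_{|\eta|>R/\sqrt n}\rho(\eta)\,\big|\Theta(\eta+\theta/\sqrt n)-\Theta(\eta)\big|=0.\tag{6}$$

*Proof.* By (5), $\rho\Theta$ is continuous off 0 and vanishes at infinity. As $\xi\to0$, dominated convergence gives
$$\xi^2\Theta(\xi)=\int_0^\infty\varphi_{\lceil u/\xi^2\rceil}(\xi)\,du\to\int_0^\infty e^{-u/2}du=2 .$$
So $\rho\Theta$ is bounded and uniformly continuous. This proves (6), since there $\rho(\eta+\theta/\sqrt n)/\rho(\eta)=1+O(1/R)$. It remains to show $G(\xi)>0$ for each $\xi\ne0$.

We use Gordin's martingale decomposition in the original model. The variables $U_t=\sum_{m\ge0}E[e^{i\xi x_{t+m}}\mid\mathcal F_t]$ are uniformly bounded. With $\Delta_t=U_t-E[U_t\mid\mathcal F_{t-1}]$ we have $e^{i\xi x_t}=U_t-U_{t+1}+\Delta_{t+1}$, and $|\Delta_t|$ is stationary. Hence
$$G(\xi)=\lim_n n^{-1}E\Big|\sum_{s\le n}e^{i\xi x_s}\Big|^2=E|\Delta_t|^2\quad\text{for every }t\ge1.$$
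Given $\mathcal F_0$,
$$U_t=\sum_{m\ge0}\Pi_m(\xi)e^{i\xi y_{t+m}}\exp\Big(i\xi\sum_{k<t}\Phi_{m+k}\varepsilon_{t-k}\Big).$$
Thus $\Delta_t$ is an absolutely convergent exponential series in $(\varepsilon_t,\dots,\varepsilon_1)$ with bounded frequencies, and so is real analytic.

Suppose $G(\xi)=0$. Then $\Delta_t$ vanishes on a set of positive Lebesgue measure, hence identically. Its coefficient at the frequency $\xi(\Phi_0,\dots,\Phi_{t-1})$ is therefore zero. The term $E[U_t\mid\mathcal F_{t-1}]$ does not contribute to this coefficient, since $\Phi_0\ne0$. The term $m=0$ contributes a number of modulus 1. Consequently
$$\sum_{m\in\mathcal P_t}|\Pi_m(\xi)|\ge1,\qquad\mathcal P_t=\{m\ge1:\Phi_{m+k}=\Phi_k\text{ for all }k<t\}.$$
By summability, the decreasing sets $\mathcal P_t$ have a common element. So $(\Phi_k)$ is periodic and convergent, hence constant. But then $G=(1-|\psi|^2)/|1-\psi|^2>0$, a contradiction. ∎

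### 2.3 Energy and compactness

Put $\omega_n=\min(n,1/\rho)\asymp1+(\xi^2+1/n)^{-1}$, and define
$$\|h\|_{(n)}^2=\sqrt n\int|\hat h|^2\omega_n\,d\xi .$$
We have $\omega_n(\xi+\theta/\sqrt n)\le C(1+\theta^2)\omega_n(\xi)$ and $|Q_{n,R}(h,k)|\le C\|h\|_{(n)}\|k\|_{(n)}$. Also
$$\|h\|_{(n)}^2\le C\big(\sqrt n\|h\|_2^2+n\|\hat h\|_\infty^2\big).\tag{7}$$
The rescaled function $V(y)=nh(\sqrt n\,y)$ satisfies $\hat V(v)=\sqrt n\,\hat h(v/\sqrt n)$ and
$$\|h\|_{(n)}^2\asymp\int|\hat V(v)|^2\Big(\frac1n+\frac1{1+v^2}\Big)dv.\tag{8}$$

**Lemma 6.** *If $\chi$ is supported in $[-K,K]$, then $\|\chi_nh\|_{(n)}^2\le C_K\|\chi\|_{C^1}^2\,\mathcal E(h,I_{n,K})$. Conversely, $\mathcal E(h,I_{n,K})\le C_K\|h\|_{(n)}^2$ for $h\in L^2$.*

*Proof.* Let $H$ be the minimizing primitive. Since $\chi_nh=(\chi_nH)'-\chi_n'H$,
$$\|\chi_nh\|_{(n)}^2\le C\sqrt n\big(\|\chi_nh\|_2^2+\|\chi_nH\|_2^2+n\|\chi_n'H\|_2^2\big),$$
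which gives the first claim. For the second, let $\hat u=\hat h/(i\xi+n^{-1/2})$. Then $\sqrt n\|u\|_2^2\le C\|h\|_{(n)}^2$. The function $u(x)+n^{-1/2}\int_0^xu$ is a primitive of $h$, and its norm in $L^2(I_{n,K})$ is at most $C_K\|u\|_2$. ∎

Call a sequence $(k_n)$ of real functions *regular* if it is uniformly bounded, is supported in $I_{n,K}$ for some fixed $K$, and has $\sup_n\|k_n\|_{(n)}<\infty$. Call it *null* if in addition $\sqrt n\int\chi_nk_n\to0$ for every $\chi$.

By (8), the rescalings of a regular sequence are bounded in $H^{-1}$ and have a common compact support. If they converge as distributions, their Fourier transforms therefore converge locally uniformly. In particular, a null sequence satisfies
$$\sup_{|\xi|\le R/\sqrt n}\sqrt n\,|\hat k_n(\xi)|\to0\quad\text{for every }R.\tag{9}$$

**Lemma 7.** *Under (T), every subsequence has a further subsequence with characteristics. Along it,*
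$$\lim_nQ_{n,R}(\chi_nh_n,\chi_nh_n)=\int\chi^2d\gamma+\frac2\pi\int_{|v|>R}|\widehat{\chi b}(v)|^2\frac{dv}{v^2}.\tag{10}$$

*Proof.* By (T2), suitable primitives of $nh_n(\sqrt n\,y)$ are bounded in $L^2_{\rm loc}$. Weak compactness gives (C1). Condition (T2) also bounds $\sqrt n|\{x\in I_{n,K}:|f_n|>\epsilon\}|$ for each $\epsilon>0$. With (T1), compactness of measures gives (C3).

By Lemma 6 and a diagonal argument, we may assume that $Q_{n,1}(\chi_nh_n,\tilde\chi_nh_n)$ converges for all complex test functions $\chi,\tilde\chi$. When $\tilde\chi=\chi$, the band $R<\sqrt n|\xi|\le R'$ contributes $\frac2\pi\int_{R<|v|\le R'}|\widehat{\chi b}|^2v^{-2}dv$ in the limit, because $\xi^2G(\xi)\to4$ at 0. By monotonicity in $R$ and polarization,
$$\mathcal B(\chi,\tilde\chi)=\lim_R\lim_nQ_{n,R}(\chi_nh_n,\tilde\chi_nh_n)$$
exists. It is a nonnegative Hermitian form, continuous in the $C^1$ norm on each fixed support.

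By (6), $\mathcal B$ is unchanged when both arguments are multiplied by $e^{i\theta y}$. Fourier inversion then gives $\mathcal B(\kappa\chi,\tilde\chi)=\mathcal B(\chi,\bar\kappa\tilde\chi)$ for $\kappa\in C_c^\infty$. So we may define a distribution by $\gamma(\chi)=\mathcal B(\chi,\tilde\chi)$, where $\tilde\chi$ is any real test function equal to 1 on the support of $\chi$. It satisfies $\gamma(|\chi|^2)=\mathcal B(\chi,\chi)\ge0$.

For $\chi\ge0$, the function $\chi+\epsilon\tilde\chi^2=(\tilde\chi\sqrt{\chi+\epsilon})^2$ is the square of a test function. Hence $\gamma$ is a positive distribution, that is, a Radon measure. This proves (C2) and (10). ∎

## 3. The energy inequality

**Proposition 8.** *Let $(k_n)$ be regular. There are constants $\epsilon_n\to0$ such that, for all bounded stopping times $T$ and all $N\le n$,*
$$E\Big[\Big(\sum_{t=T+1}^{T+N}k_n(x_t)\Big)^2\Bigm|\mathcal F_T\Big]\le C\sqrt{N/n}\,\|k_n\|_{(n)}^2+\epsilon_n.\tag{11}$$
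*Here $C$ depends only on $\psi$ and $(\phi_j)$. Moreover $\sup_{n,r}E\,S_n[k_n](r)^4<\infty$.*

*Proof.* The bounds will not depend on the values $y_t$, so we may take $T=0$. For $s\ge s_0$ and $t=s+m\ge s$, let
$$\mathcal K_{s,t}(\xi,\eta)=Ee^{i(\xi\zeta_s-\eta\zeta_t)}=\Pi_m(-\eta)\prod_{k<s}\psi(\xi\Phi_k-\eta\Phi_{k+m}),$$
$$\Xi(\xi,\eta)=\prod_{j_0\le k<s}|\psi(\xi\Phi_k-\eta\Phi_{k+m})|^{1/4}.$$
By (4), the integral of $\Xi$ in either variable is at most $Cs^{-1/2}$. By (5), $|\mathcal K_{s,t}|^{1/2}\le Ce^{-cm\rho(\eta)}\Xi^2$.

If $|\xi|\le6|\eta|$, then $\rho(\xi)\le36\rho(\eta)$. Otherwise $|\xi\Phi_k-\eta\Phi_{k+m}|\ge|\xi|/4$ for $k\ge j_0$, so $\Xi\le e^{-cs\rho(\xi)}$. In both cases
$$|\mathcal K_{s,t}(\xi,\eta)|^{1/2}\le Ce^{-c\min(m,s)(\rho(\xi)+\rho(\eta))}\,\Xi(\xi,\eta).\tag{12}$$
The inequality $2ab\le a^2+b^2$ now gives, for $h\in L^2$,
$$\iint|\hat h(\xi)\hat h(\eta)|\,|\mathcal K_{s,t}|^{1/2}d\xi\,d\eta\le Cs^{-1/2}\int|\hat h|^2e^{-c\min(m,s)\rho}.$$
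Fix $0<\delta<1$. For $\delta N\le s\le t\le N$ we have $\min(m,s)\ge\delta m$. Summing,
$$\sum_{\max(s_0,\delta N)\le s\le t\le N}\ \iint|\hat h(\xi)\hat h(\eta)|\,|\mathcal K_{s,t}|^{1/2}d\xi\,d\eta\le C_\delta\|h\|_{(N)}^2.\tag{13}$$
For real Schwartz $h$, and by continuity for all real $h\in L^2$,
$$E[h(x_s)h(x_t)\mid\mathcal F_0]=\frac1{4\pi^2}\iint\hat h(\xi)\overline{\hat h(\eta)}\,e^{i(\xi y_s-\eta y_t)}\mathcal K_{s,t}\,d\xi\,d\eta.\tag{14}$$
Now $|\mathcal K|\le|\mathcal K|^{1/2}$ and $\|h\|_{(N)}^2\le\sqrt{N/n}\,\|h\|_{(n)}^2$. Apply (13) to each block $(2^{-j-1}N,2^{-j}N]$ and add by Minkowski's inequality. This bounds the sum over $t\ge s_0$ as required.

For the remaining terms, let $q$ be the density of $\phi_0\varepsilon_1$. Then
$$E[k_n(x_t)^2\mid\mathcal F_{t-1}]\le a\|k_n\|_2^2+\|k_n\|_\infty^2\int_{q>a}q\quad\text{for every }a>0.$$
Since $\|k_n\|_2\to0$, the left side tends to 0 uniformly. This proves (11).

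Finally let $Y=S_n[k_n](r)$. By (11), the martingale $Y_t=E[Y\mid\mathcal F_t]$, $t\le nr$, stays within a constant of $\sum_{s\le t}k_n(x_s)$. So $Y_0$, the increments of $Y_t$, and $E[(Y-Y_t)^2\mid\mathcal F_t]$ are uniformly bounded. By the John–Nirenberg inequality for martingales (Garsia 1973), such bounds imply a uniform bound on $EY^4$. ∎

## 4. Conditional moments

Let $p_u$ be the $N(0,u)$ density. For a finite measure $\mu$ put
$$\mathcal V_r\mu(w)=\int_0^r\!\!\int p_u(w-y)\,\mu(dy)\,du=E\Big[\int L_r\,d\mu\Bigm|W_0=w\Big].$$
This is a bounded continuous function of $w$.

**Proposition 9.** *Let $(k_n)$ be regular, let $N\le n$ with $N/n\to r>0$, and put $Y_n=\sum_{t\le N}k_n(x_t)$. The following limits hold in $L^1$.*

(a) *If $k_n\ge0$ and $nk_n(\sqrt n\,y)\,dy\to\mu$ weakly, then $E[Y_n\mid\mathcal F_0]-\mathcal V_r\mu(x_0/\sqrt n)\to0$.*

(b) *If $(k_n)$ is null, then $E\big[Y_n\,e^{i\lambda(\varepsilon_1+\dots+\varepsilon_N)/\sqrt n}\mid\mathcal F_0\big]\to0$ for each real $\lambda$.*

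(c) *Suppose that $(k_n)$ is null, that $\gamma$ is a finite measure, and that for every $\theta$*
$$\lim_R\limsup_n\big|Q_{n,R}(e^{-i\theta x/\sqrt n}k_n,k_n)-\hat\gamma(\theta)\big|=0.\tag{15}$$
*Then $E[Y_n^2\mid\mathcal F_0]-\mathcal V_r\gamma(x_0/\sqrt n)\to0$.*

*Proof.* By (11), dropping the terms $t\le\delta n$ changes these moments by $O(\delta^{1/4})+o(1)$. So we fix $\delta\in(0,r)$, sum over $\delta n<t\le N$, and integrate over $\delta<u<r$ in $\mathcal V_r$.

(a) Write $\mu_n(dy)=nk_n(\sqrt n\,y)\,dy$. By the local limit theorem,
$$nE[k_n(x_t)\mid\mathcal F_0]=\int p_{t/n}(y-y_t/\sqrt n)\,\mu_n(dy)+o(1)$$
uniformly. We may replace $\mu_n$ by $\mu$, and $y_t$ by $x_0$. What remains is a Riemann sum.

(b) Fourier inversion bounds the expression by $n\int|\hat k_n|\Lambda$, where $\Lambda(\xi)=\prod_{j_0\le k<\delta n}|\psi(\Phi_k\xi+\lambda/\sqrt n)|$. The region $|\xi|\le R/\sqrt n$ contributes $o(1)$ by (9). For $R>4|\lambda|+1$ we have $\Lambda\le Ce^{-cn\rho}$ on the complement. Also $\sqrt n\int\Lambda\le C$ by (4). By Cauchy–Schwarz, the complement contributes at most
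$$\|k_n\|_{(n)}\Big(n^{3/2}\int_{|\xi|>R/\sqrt n}\rho\Lambda^2\Big)^{1/2}\le C\sup_{v\ge R^2}(ve^{-cv})^{1/2}$$
for large $n$. This tends to 0 as $R\to\infty$.

(c) *Step 1: factorization.* For $t=s+m$, let $\widetilde{\mathcal K}_{s,t}=e^{-s(\xi-\eta)^2/2}\varphi_m(-\eta)$. We claim that
$$d_n:=\sup E\Big|E[e^{i(\xi x_s-\eta x_t)}\mid\mathcal F_0]-e^{i(\xi-\eta)x_0}\widetilde{\mathcal K}_{s,t}(\xi,\eta)\Big|\to0,\tag{16}$$
where the supremum is over all $\xi,\eta$ and $\delta n<s\le t\le N$. It suffices to check this along sequences of parameters, passing to subsequences as needed.

If $m\eta^2\to\infty$, both terms are bounded by $|\Pi_m(\eta)|$, which tends to 0 by (5).

Suppose $m\eta^2$ is bounded. Put $l=[\sqrt n]$, and let $Z$ be the part of $\eta(x_t-x_s)$ that involves the $\varepsilon_j$ with $j>s-l$. By (2), the rest tends to 0 in $L^2$, both under (P) and in the original model. So $Ee^{-iZ}=\varphi_m(-\eta)+o(1)$, and we may replace $\xi x_s-\eta x_t$ by $(\xi-\eta)x_s-Z$. There are two cases.

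* If $\sqrt n|\xi-\eta|\to\infty$, then $\widetilde{\mathcal K}_{s,t}\to0$. Integrating out $\varepsilon_1,\dots,\varepsilon_{s-l}$ shows that the conditional expectation also tends to 0.
* If $\sqrt n|\xi-\eta|$ is bounded, (3) lets us replace $x_s$ by $x_0+\varepsilon_1+\dots+\varepsilon_{s-l}$. These innovations are independent of $Z$, and the central limit theorem gives (16).

The kernel $\widetilde{\mathcal K}$ satisfies (12) with $\Xi$ replaced by $e^{-s(\xi-\eta)^2/8}$, so it also satisfies (13). Each expectation in (16) is at most
$$\min\big(d_n,|\mathcal K|+|\widetilde{\mathcal K}|\big)\le d_n^{1/2}\big(|\mathcal K|^{1/2}+|\widetilde{\mathcal K}|^{1/2}\big).$$
Hence replacing $e^{i(\xi y_s-\eta y_t)}\mathcal K$ by $e^{i(\xi-\eta)x_0}\widetilde{\mathcal K}$ in (14) changes $E[Y_n^2\mid\mathcal F_0]$ by $O(d_n^{1/2})$ in $L^1$.

*Step 2: evaluation.* For pairs of times in the reverse order, use the complex conjugate of the same approximation. With $\xi=\eta+\theta/\sqrt n$, the result is
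$$\frac1n\sum_{\delta n<s\le N}\frac1{2\pi}\int e^{i\theta x_0/\sqrt n-s\theta^2/(2n)}J_n(s,\theta)\,d\theta,$$
$$J_n(s,\theta)=\frac{\sqrt n}{2\pi}\int\hat k_n(\xi)\overline{\hat k_n(\eta)}\Big[1+\sum_{m=1}^{N-s}\big(\varphi_m(-\eta)+\varphi_m(\xi)\big)\Big]d\eta .$$
By (5) the bracket is $O(\omega_n(\xi)+\omega_n(\eta))$, so $|J_n|\le C(1+\theta^2)$.

Fix $\theta$, and let $s/n\to u<r$. The region $|\eta|\le R/\sqrt n$ contributes $o(1)$ by (9). On its complement, (5) and (6) show that the bracket equals $G(\eta)+o(\omega_n(\eta))$ uniformly, as $n\to\infty$ and then $R\to\infty$. By (15), $J_n(s,\theta)\to\hat\gamma(\theta)$. Dominated convergence finishes the proof, since
$$\frac1{2\pi}\int e^{i\theta w-u\theta^2/2}\hat\gamma(\theta)\,d\theta=\int p_u(w-y)\,\gamma(dy).\qquad∎$$

## 5. Sufficiency and uniqueness

**Proposition 10.** *Assume (P), and let $(f_n)$ have characteristics. Then $(W_n,A_n)$ is tight. In every limit point, $W$ is a Brownian motion, possibly with random $W_0$. Given $W$, the process $A$ has independent increments and satisfies (1).*

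*Proof.* *Step 1: localization.* Take a test function $0\le\chi\le1$ equal to 1 on $[-K,K]$, and put $\tilde f_n=\chi_nh_n+1_{I_{n,K}}(f_n-h_n)$. Then $\tau\circ\tilde f_n=\chi_nh_n$, so $(\tilde f_n)$ satisfies (T) by Lemma 6. Its subsequential characteristics agree with $(b,\gamma,\nu)$ over $(-K,K)$.

We have $S_n[\tilde f_n]=A_n$ when $\sup|W_n|<K$, and (1) depends only on the characteristics near the range of $W$. Letting $K\to\infty$, it suffices to treat arrays supported in some $I_{n,K}$. Then $(h_n)$ is regular.

*Step 2: tightness.* We use the criterion of Aldous (1978). A sequence of processes is tight if its marginals are tight and its increments over vanishing intervals following stopping times tend to 0 in probability.

By (11), $S_n[h_n]$ satisfies the criterion. By (7), the indicators of $\{|f_n|>a\}$ are regular. Applying (11) to them and using (T1) shows that $S_n[f_n-h_n]$ satisfies it too. Hence $(W_n,A_n)$ is tight. The same estimates show that its limit points have no fixed discontinuities. Pass to a subsequence with $(W_n,A_n)\Rightarrow(W,A)$.

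*Step 3: removing the drift.* Let $b^j$ be mollifications of the compactly supported distribution $b\in H^{-1}$, so that $|\widehat{b^j}|\le|\hat b|$. Put $D_r=\langle b,L_r\rangle$ and $e_n(x)=n^{-1}b^{j_n}(x/\sqrt n)$. If $j_n\to\infty$ slowly enough, then
$$(W_n,A_n,S_n[e_n])\Rightarrow(W,A,D),\qquad\|e_n\|_\infty\to0,\qquad n^{-1}\|b^{j_n}\|_2^2\to0 .$$
By (8) and (C1), the sequence $k_n=h_n-e_n$ is null. Also
$$\limsup_nQ_{n,R}(e_n,e_n)\le C\int_{|v|>R}|\hat b|^2v^{-2}dv\to0\qquad(R\to\infty).$$
So the polarized form of (C2) gives (15).

For $g$ continuous and vanishing near 0, the map $A\mapsto(A,\sum_{s\le\cdot}g(\Delta A_s))$ is $J_1$-continuous. Therefore, jointly with the convergence above, $S_n[g\circ f_n]\Rightarrow\sum_{s\le\cdot}g(\Delta A_s)$ and
$$S_n[k_n]\Rightarrow M:=A-D-\sum_{s\le\cdot}\big(\Delta A_s-\tau(\Delta A_s)\big).$$

*Step 4: characteristics of the limit.* Let $(\mathcal G_r)$ be the usual filtration of $(W,A)$. By (3), $W$ is a $\mathcal G$-Brownian motion. If $g$ is also bounded and nonnegative, then $(g\circ f_n)$ is regular by (7). Write $\nu_g(dy)=\int g(z)\,\nu(dy,dz)$.

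Apply Proposition 9 with time origin $[nr]$. Test against bounded continuous functions of finitely many values of $(W_n,A_n)$ up to time $r$. The fourth-moment bound justifies passing to the limit. For $r<r'$ we obtain
$$E\big[(M_{r'}-M_r)e^{i\lambda(W_{r'}-W_r)}\mid\mathcal G_r\big]=0,$$
$$E\big[(M_{r'}-M_r)^2\mid\mathcal G_r\big]=\mathcal V_{r'-r}\gamma(W_r),$$
$$E\Big[\sum_{r<s\le r'}g(\Delta A_s)\Bigm|\mathcal G_r\Big]=\mathcal V_{r'-r}\nu_g(W_r).$$
The first identity and its derivative, at $\lambda=0$, show that $M$ is a martingale orthogonal to $W$. The second gives $\langle M\rangle_r=\int L_r\,d\gamma$. By the third, the jump measure of $A$ has compensator $\int_y dL_r(y)\,\nu(dy,dz)$.

*Step 5: the conditional law.* Let $u(\cdot)$ be a deterministic step function. By Step 4 and Itô's formula for the semimartingale $A-D$,
$$Z_r=\exp\Big(i\int_0^ru\,d(A-D)-\int_0^r\Psi_{ds}(u(s))\Big)$$
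is a local martingale orthogonal to $W$. It satisfies $|Z_r|\le\exp(C_u\langle M\rangle_r)$.

Let $T_a$ be the minimum of 1 and the first time that $\langle M\rangle$ reaches $a$. This stopping time depends on $W$ alone, and $Z$ is bounded up to it. Every bounded $\sigma(W)$-measurable variable $F$ equals $E[F\mid W_0]$ plus a stochastic integral against $W$. Orthogonality therefore gives $E[Z_{T_a}F]=EF$, that is, $E[Z_{T_a}\mid W]=1$.

The events $\{\langle M\rangle_1<a\}$ are $\sigma(W)$-measurable and exhaust the space. Hence
$$E\Big[e^{i\int_0^1u\,d(A-D)}\Bigm|W\Big]=\exp\int_0^1\Psi_{ds}(u(s)).$$
This gives both (1) and the conditional independence of the increments. ∎

**Lemma 11.** *Let $(W,A)$ satisfy (1), with $W_0$ almost surely in a bounded open interval $J$. Let $T$ be the minimum of 1 and the exit time from $J$. Then the law of $(W,(A_r)_{r<T})$ determines $b$, $\gamma$ and $\nu$ over $J$. In particular, they vanish there if $A=0$ on $[0,T)$.*

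*Proof.* The event $\{r<T\}$ depends only on $W$. On it, uniqueness of the Lévy–Khintchine representation determines $\langle b,L_r\rangle$, $\langle\gamma,L_r\rangle$ and $\langle\nu_g,L_r\rangle$. Taking differences, it suffices to show that $\mu=F''\in H^{-1}_{\rm loc}$ vanishes on $J$ whenever $\langle\mu,L\rangle=0$ on $[0,T)$.

In that case $F(W_{r\wedge T})$ is a bounded martingale. At time $1/2$, Brownian motion killed outside $J$ has a positive density on $J$. The Markov property gives $E_yF(W_{r\wedge T})=F(y)$ for almost every $y\in J$ and all $r\le1/2$. Multiply by $\chi\in C_c^\infty(J)$, integrate, divide by $r$, and let $r\to0$. Exit has probability $o(r)$, uniformly on the support of $\chi$. We obtain $\int\chi''F=0$. ∎

## 6. Proofs of Theorems 1 and 2

In Theorem 1, the implication 3⇒2 follows from Lemma 7 and Proposition 10, and 2⇒1 is immediate. Assume statement 1, in the original model. Then $\max_{t\le n}|f_n(x_t)|=O_P(1)$.

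### Proof of (T1)

Suppose (T1) fails. Along a subsequence there are sets $E_n\subset I_{n,K}$ with $\sqrt n|E_n|=\delta>0$ and $\inf_{E_n}|f_n|\to\infty$. Then $S_n[1_{E_n}]\to0$ in probability. But $(1_{E_n})$ satisfies (T), and each of its subsequential measures $\nu$ has mass $\delta$. This contradicts Proposition 10 and Lemma 11.

### Proof of (T2)

Suppose $\Lambda_n=\mathcal E(h_n,I_{n,K})\to\infty$ along a subsequence.

*Step 1: reduction to small summands.* Let $f_n^*$ be $f_n$ clipped at $\pm\Lambda_n^{1/8}$, and put $e=\mathcal E(f_n^*,I_{n,K})$. Since $|f_n^*-h_n|\le\min(|f_n^*|,|f_n^*|^2)$, we have $\mathcal E(f_n^*-h_n,I_{n,K})\le e+e^2$. So $\Lambda_n\le4e+2e^2$, and $e\ge c\Lambda_n^{1/2}$.

With probability tending to one, clipping changes no summand. Hence $g_n=f_n^*/\sqrt e$ satisfies
$$\|g_n\|_\infty\to0,\qquad\mathcal E(g_n,I_{n,K})=1,\qquad\sup_r|S_n[g_n](r)|\to0\ \text{in probability}.\tag{17}$$
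We show that (17) is impossible.

*Step 2: choosing a place and a scale.* Let $2I$ be the concentric double of an interval $I$. Cover $2I$ by seven intervals $I'$ of length $|I|/2$, with consecutive ones overlapping by half. Comparing the minimizing constants on the overlaps gives
$$\mathcal E(g,2I)\le C_0\max_{I'}\mathcal E(g,I')$$
with an absolute constant $C_0$.

Start from $I=I_{n,K}$. As long as $\mathcal E(g_n,2I)>C_0\mathcal E(g_n,I)$, replace $I$ by an $I'$ of larger energy. Each step halves the length, and throughout
$$1\le\mathcal E(g_n,I)\le\|g_n\|_\infty^2(|I|^2+|I|^4).$$
So the procedure stops, at an interval $I^*\subset I_{n,4K}$ with
$$|I^*|\to\infty,\qquad e^*:=\mathcal E(g_n,I^*)\ge1,\qquad\mathcal E(g_n,2I^*)\le C_0e^*.$$

Let $z$ be the centre of $I^*$, and put $N=\lceil(|I^*|/8K)^2\rceil$. Then $N\to\infty$ and $N\le n/16+1$. Passing to a subsequence, we may index by $N$. For large $n$,
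$$I^*-z\subset I_{N,4K}\subset I_{N,7K}\subset2I^*-z.$$
Let $J=(-6K,6K)$. Take a test function $0\le\chi\le1$ that equals 1 on $J$ and is supported in $[-7K,7K]$. Define
$$k_N(x)=\chi(x/\sqrt N)\,g_n(z+x)/\sqrt{e^*}.$$
By Lemma 6, $(k_N)$ satisfies (T) with sample size $N$. Pass to a subsequence with characteristics $(b,\gamma,0)$.

We claim that $b$ and $\gamma$ do not both vanish on $J$. Otherwise take $\tilde\chi\in C_c^\infty(J)$ equal to 1 on $[-4K,4K]$. Then (9), (C2) and the lower bound $G\ge c/\rho$ give $\|\tilde\chi_Nk_N\|_{(N)}\to0$. By Lemma 6 this contradicts $\mathcal E(k_N,I_{N,4K})\ge1$.

*Step 3: a visit to $I^*$ can cause an oscillation.* Let $s$ range over the multiples of $N$ in $[n/2,n-N]$. There are $\asymp n/N$ of them. Put
$$B_s=\{x_s\in I^*\},\qquad O_s=\max_{m\le N}\Big|\sum_{t=s+1}^{s+m}g_n(x_t)\Big|.$$
The local limit theorem gives
$$P(B_s)\asymp\sqrt{N/n},\qquad P(B_{s+jN}\mid\mathcal F_s)\le Cj^{-1/2}.\tag{18}$$
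By (4), the conditional probability of $B_s$ given all even-indexed innovations is at most $C\sqrt{N/n}$. The same holds for the odd-indexed ones. So conditioning on $B_s$ multiplies the expectation of a nonnegative function of either family by at most a constant.

Split the sum in (P) into its even and odd terms. It follows that under $P(\cdot\mid B_s)$, the process $(x_{s+t}-z)_{t\ge0}$ satisfies (P) with sample size $N$, uniformly in $s$.

We claim that there is $\epsilon>0$ with
$$P(O_s>\epsilon\mid B_s)\ge\epsilon\quad\text{for all large }n\text{ and all }s.\tag{19}$$
If not, $O_s\to0$ in conditional probability along some sequence of pairs $(n,s)$. Apply Proposition 10 to $(k_N)$ under these conditional laws. Any limit point has $W_0\in[-4K,4K]$. Until the rescaled process leaves $J$, the partial sums of $k_N$ are bounded by $O_s$. Hence $A=0$ before $W$ leaves $J$. Lemma 11 gives $b=\gamma=0$ on $J$, contrary to Step 2.

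*Step 4: some visit does cause one.* Let $Y$ count the $s$ for which $B_s$ occurs and $O_s>\epsilon$. By (18) and (19), $EY\ge c\sqrt{n/N}$ and $EY^2\le Cn/N$. Thus $P(Y>0)\ge(EY)^2/EY^2\ge c$. Since $O_s\le2\sup|S_n[g_n]|$, this contradicts (17). Theorem 1 is proved. ∎

### Proof of Theorem 2

Sufficiency is Proposition 10 with $W_0=0$, and compactness is Lemma 7.

Conversely, suppose $(W_n,A_n)$ converges. Theorem 1 gives (T). Every subsequence therefore has a further subsequence with characteristics, and by Lemma 11 these characteristics are always the same. Hence (C1), (C3) and (10) hold along the full sequence. Finally, (10) implies (C2). ∎

## 7. Proofs of the corollaries

### Proof of Corollary 3

We first record a simplification. Suppose that $\sqrt n\|\widehat{\chi_nh_n}\|_\infty$ and $\sqrt n\|\chi_nh_n\|_2^2$ are bounded for each $\chi$. Then (T2) holds by (7) and Lemma 6. Lemma 5 gives $|G-1|\le\epsilon+C_\epsilon\xi^{-2}$, so by Plancherel's theorem
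$$\Big|Q_{n,R}(\chi_nh_n,\chi_nh_n)-\sqrt n\int\chi_n^2h_n^2\Big|\le C\epsilon+C_\epsilon/R+CR/n .$$
Every subsequential $\gamma$ is thus the vague limit of $nh_n(\sqrt n\,y)^2dy$.

In (a) and (c) we have $f_n(x)=f(\sqrt n\,x)$, with $f(x)=1/x$ in (c). The function $\tau\circ f$ lies in $L^2$ and has a bounded Fourier transform. In (a) this is because it is bounded and integrable, and in (c) because the sine integral is bounded. Since $\|\widehat{\chi_nh_n}\|_\infty\le\|\hat\chi\|_1\|\hat h_n\|_\infty$, the simplification applies. Condition (T1) holds because $|\{|f|>a\}|\to0$. A change of variables gives
$$\nu=\delta_0\otimes({\rm Leb}\circ f^{-1}),\qquad\gamma=\delta_0\int\tau(f)^2,\qquad\langle b,\chi\rangle=\lim_n\int\chi(x/n)\,\tau(f(x))\,dx .$$

In (a), $b=\delta_0\int\tau(f)$, and the exponent in (1) becomes $L_r(0)\int(e^{iuf}-1)$. For powers, use $\int(1-e^{-\lambda|x|^{-\alpha}})\,dx=2\Gamma(1-1/\alpha)\lambda^{1/\alpha}$.

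In (c), $b={\rm p.v.}\,1/y$ and $\Psi_r(u)=L_r(0)\int(\cos uz-1)z^{-2}dz=-\pi|u|L_r(0)$.

In (b), $nh_n(\sqrt n\,y)=\min\big(n,(|y|\log n)^{-1}\big)$, which converges vaguely to $2\delta_0$. Also $\sqrt n\|h_n\|_2^2=4/\log n$. So the simplification applies, and the characteristics are $(2\delta_0,0,0)$.

It remains to find the law of $\mathcal R_1$. It could be deduced from Biane and Yor (1987). We give a direct computation in the spirit of Fitzsimmons and Getoor (1992). For $u>0$ we have $E[e^{iu\mathcal R_1}\mid W]=e^{-uX}$, where $X=\pi L_1(0)-i\,{\rm p.v.}\int_0^1ds/W_s$. This is the limit in probability, as $\epsilon\downarrow0$, of
$$X_\epsilon=\int_0^1\frac{ds}{\epsilon+iW_s}=\int_0^1\!\!\int_0^\infty e^{-a(\epsilon+iW_s)}\,da\,ds .$$
In $EX_\epsilon^k$, order the times, let $d_j$ be their gaps, and put $v_j=a_j+\dots+a_k$. With $\Sigma_k=\{d_j>0,\ \sum d_j<1\}$,
$$EX_\epsilon^k=k!\int_{v_1>\dots>v_k>0}e^{-\epsilon v_1}\int_{\Sigma_k}\prod_je^{-v_j^2d_j/2}\;dd\,dv .$$
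The inner integral is symmetric in $v$. As $\epsilon\downarrow0$, therefore,
$$EX_\epsilon^k\uparrow\int_{\Sigma_k}\prod_j\sqrt{\frac{\pi}{2d_j}}\;dd=\frac{(\pi/\sqrt2)^k}{\Gamma(1+k/2)} .$$
Each $X_\epsilon$ is bounded and has nonnegative real part. Expanding $Ee^{-uX_\epsilon}$ in moments and letting $\epsilon\downarrow0$ gives the stated series. The case $u<0$ follows by conjugation. ∎

### Proof of Corollary 4

Let $f_n=n^{-1/4}f$. By monotone convergence, (T2) forces $f\in L^2$.

For $f\in L^2$, the quantities $\sqrt n|\{|f_n|>\epsilon\}|$, $\sqrt n\|f_n-h_n\|_2^2$ and $\sqrt n\|f_n-h_n\|_1$ all tend to 0. So (T1) holds and $\nu=0$. By (7) and Lemma 6, we may replace $h_n$ by $f_n$ in (T2), (C1) and (C2).

Let $F$ be a primitive of $f$. Then (T2) says that $\min_c\int_{-a}^a(F-c)^2$ is bounded in $a$. By Fatou's lemma this holds exactly when $F-c\in L^2$ for some $c$. Theorem 1 gives the equivalence.

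Now let $F,f\in L^2$. By Lemma 6, the expressions in (C1) and (C2) are continuous in the Sobolev $H^1$ norm of $F$, uniformly in $n$ and $R$. So it suffices to compute their limits for $F\in C_c^\infty$. In that case $\int f=0$, and $(\chi_n-\chi(0))f_n$ is $O(n^{-3/4})$ with bounded support. Hence $b=0$ and $\gamma=\frac1{2\pi}\big(\int|\hat f|^2G\big)\delta_0$. Apply Theorem 2. ∎
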